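\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[subsection]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition}

\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Conf}{Conf}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\BB}{\mathbf B}
\newcommand{\op}{\mathfrak o}
\newcommand{\cl}{\mathfrak c}
\newcommand{\hK}{\widehat K}
\newenvironment{pf}{\par\noindent\textbf{Proof:} }{$\blacksquare$\par\medskip}

\begin{document}
\title{Relative recognition principle in all dimensions and codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
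\maketitle

\begin{abstract}
This paper establishes the relative recognition principle in every dimension and codimension. Each linear stratification, such as a half space, a subspace, a subspace arrangement or a polyhedral fan, has a colored operad of little discs. Its grouplike algebras are shown to be equivalent, as an $\infty$-category, to connective diagrams of pointed spaces. For an arbitrary algebra, delooping and then looping is a group completion on each stratum of positive dimension. For the half plane this settles the case $N=2$ left open by Vieira. For a subspace it gives the exact conditions under which a conjecture of Idrissi holds. The principle is also proved for the extended Swiss-cheese operads, whose discs may cross the strata.
\end{abstract}

\section{Introduction}

The subject of this paper is the relative recognition principle in arbitrary dimension and codimension. In its original form the principle says that the grouplike algebras over the Swiss-cheese operad $\mathcal{SC}^N$ are, up to weak equivalence, the pairs $\Omega^N_2\iota=(\Omega^{N-1}\hofib\iota,\Omega^NY)$ defined by pointed maps $\iota:Z\to Y$. We obtain it for every finite $N$ from a theorem on the little discs operads of all linear stratifications. The theorem also says what delooping does to algebras that are not grouplike.

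May deduced the recognition principle for iterated loop spaces from an approximation theorem and the two sided bar construction \cite{Ma72}. The approximation theorem was extended to non-connected spaces by Segal \cite{Se73} and Cohen \cite{CLM76}. Hoefel, Livernet and Stasheff treated relative loop spaces for $N=1$ by means of $A_\infty$-actions, and announced the general statement \cite{HLS16}. Vieira proved it, as an equivalence of homotopy categories, for connected algebras and, when $3\leq N\leq\infty$, for grouplike algebras \cite{Vi20}. That argument uses homological group completion, which requires a homotopy commutative product. The product on the open part of an $\mathcal{SC}^2$-space need not be homotopy commutative, and the case $N=2$ is left open there.

Our proof rests on two observations. First, a free algebra and the loops on the corresponding suspension both split multiplicatively, with one factor for each stratum, and on each factor the approximation map is a scanning map. Second, when group completion is measured on classifying spaces it passes through the bar resolution without any commutativity. A stratum of dimension zero carries no product, and there we use the action of a monoid of annuli instead.

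A linear stratification has a finite set of colors $c$, each with a dimension $d_c$. It determines an operad $\OO$, a topological category $\E$ with the colors as objects, and a functor $\Omega$ from $\E$-diagrams of pointed spaces to $\OO$-spaces. Theorem \ref{Main} states that $\Omega$ and its left adjoint $\BB$ restrict to an equivalence of $\infty$-categories
$$
\left\{\begin{array}{c}\text{$\OO$-spaces $A$ with $\pi_0A_c$}\\ \text{a group whenever $d_c\geq1$}\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{$\E$-diagrams $Y$ with each}\\ \text{$Y_c$ $(d_c-1)$-connected}\end{array}\right\},
$$
and that for every $\OO$-space $A$ the unit $A_c\to\Omega_c\BB A$ is a group completion whenever $d_c\geq1$. Half spaces give the principle for $\mathcal{SC}^N$ for all $1\leq N<\infty$. With the case $N=\infty$ of \cite{Vi20} the range is therefore complete.

Since Voronov \cite{Vo99} and Kontsevich \cite{Ko99} several relatives of the Swiss-cheese operad have been studied. Idrissi defined an operad $\mathsf{CD}_{mn}$ of $n$-discs that are either centered on $\R^m$ or disjoint from it. He conjectured that under appropriate conditions its algebras are given by maps of pairs $(D^n,D^m)\to(Y,Z)$ that are trivial on $\partial D^n$ \cite[2.2]{Id22}. We find that its grouplike algebras are classified by maps $Z\to Y^{S^{n-m-1}}$. It follows that the conjectured description holds exactly for the grouplike algebras that admit an augmentation, and no connectivity hypothesis can replace this condition (corollary \ref{Idr}). In the extended Swiss-cheese operad $\mathsf{ESC}_{m,n}$ of Turchin and Willwacher \cite{Wi17} the discs of the second kind may cross $\R^m$. Its grouplike algebras are classified by factorizations $Y\to Z\to Y^{S^{n-m-1}}$ of the inclusion of the constant maps (corollary \ref{ESC}). The operads of corners of Carmona and \v Svraka \cite{CS25} are covered by corollary \ref{Fans}. Their additivity theorem suggests another route to the case $N=2$, which is not used here.

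The closest work for general stratifications is that of Ayala, Francis and Tanaka \cite{AFT17b}. They prove nonabelian Poincar\'e duality for stratified spaces, and suggest thinking of connective coefficient systems as grouplike disc algebras. Theorem \ref{Main} makes this an equivalence in the linear setting. Our blow-ups are a linear form of their unzipping \cite{AFT17a}; see also \cite{Ga03}. The reduction to free algebras is May's, and has been axiomatized in \cite{KMZ24}. Curved strata, structure groups and Voronov's variant without units are not treated.

Section 2 introduces linear stratifications, relative spaces and their loop functors. Section 3 introduces the operads, the delooping functor and group completion. Section 4 contains the approximation theorem, the recognition principle and its special cases, and ends with the extended operads.

A reader interested only in $\mathcal{SC}^N$ can pass over 2.3. In that case $\E$ is a single arrow and the blow-up is the closed half space together with its boundary.

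\section{Stratifications, relative spaces and loop functors}

Spaces are compactly generated and weakly Hausdorff. An \textit{equivalence} of spaces is a weak homotopy equivalence, and for families, diagrams and algebras the word is meant componentwise. The realization $|Z_\bullet|$ of a simplicial object always means its homotopy colimit. Classifying spaces and bar constructions are formed with this realization, so no properness hypotheses arise. Every pointed space counts as $(-1)$-connected, and $W^+$ is the one point compactification of $W$.

In 2.1 we state the general results that will be quoted. Linear stratifications are defined in 2.2 and blown up in 2.3. The loop and suspension functors are studied in 2.4.

\subsection{Homotopy colimits}

\begin{prop}[{\cite[A.3.1]{Lu17}}]\label{SvK}
Let $p\mapsto Z_p$ be an order preserving map from a poset to the open subsets of a space $Z$. If $\{p\mid z\in Z_p\}$ has contractible nerve for every $z\in Z$, then $\hocolim_pZ_p\to Z$ is an equivalence.
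\end{prop}

For a topological $k$-manifold $N$ let $\operatorname{Disj}(N)$ be the poset of open subsets homeomorphic to finite, possibly empty, disjoint unions of copies of $\R^k$.

\begin{prop}[Nonabelian Poincar\'e duality, {\cite[5.5.6.6]{Lu17}}]\label{NAPD}
If $T$ is a $(k-1)$-connected pointed space, then the spaces of compactly supported maps satisfy
$$\hocolim_{U\in\operatorname{Disj}(N)}\Map_{\rm cpt}(U,T)\xrightarrow{\ \sim\ }\Map_{\rm cpt}(N,T).$$
\end{prop}

We use this for $T=Z_+\wedge S^d$. In that case $\Map_{\rm cpt}(U,T)\to\Map_\ast(U^+,T)$ is an equivalence, since the identity of $S^d$ is homotopic to a map that collapses a neighborhood of the base point.

\begin{prop}[{\cite[5.5.6.17]{Lu17}}]\label{Pull}
Realization commutes with homotopy pullbacks of simplicial pointed spaces whose base is connected in every degree.
\end{prop}

\begin{prop}[{\cite{Ma75,MDS76}}]\label{Mon}
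Let $\Gamma$ be a topological monoid.
\begin{enumerate}[i)]
\item If $\pi_0\Gamma$ is a group, then $P\to B(\ast,\Gamma,P)\to B\Gamma$ is a homotopy fiber sequence for every $\Gamma$-space $P$. In particular $\Gamma\simeq\Omega B\Gamma$.
\item If $\Gamma$ is the monoid of Moore loops of a connected pointed space $Z$, then $B\Gamma\simeq Z$ naturally.
\item If $\Gamma$ is homotopy commutative, then $H_\ast(\Gamma)[\pi_0^{-1}]\cong H_\ast(\Omega B\Gamma)$.
\end{enumerate}
\end{prop}

\subsection{Linear stratifications}

Fix a finite dimensional real vector space $V$ with an arbitrary norm, and let $D$ be its open unit ball. A \textit{homothety} is a map $e(v)=x+rv$ with $r>0$, and $e(D)$ is the \textit{little disc} with center $x$ and radius $r$.

\begin{defin}
A \textit{linear stratification} consists of a finite set of colors and, for each color $c$, pairwise disjoint subsets $L(a,c)\subset V$ indexed by the colors $a$, such that:
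\begin{enumerate}
\item $V_c:=L(c,c)$ is a linear subspace and $K_c:=\bigcup_aL(a,c)$ is closed;
\item each $L(a,c)$ is invariant under the group $H_c$ of homotheties $e$ with $e(0)\in V_c$;
\item if $x\in L(a,c)$, then for every $b$ the sets $L(b,c)-x$ and $L(b,a)$ agree near $0$.
\end{enumerate}
We put $d_c=\dim V_c$, and write $c\leq a$ if $L(a,c)\neq\emptyset$.
\end{defin}

Thus $K_c$ is the local model at a point of color $c$, and $L(a,c)$ is its stratum of color $a$. Near one of its points $x$ this stratum agrees with $x+V_a$. It contains the ray through $x$ and the set $x+V_c$. Hence $L(a,c)$ is an open subset of $V_a$, and $V_c\subsetneq V_a$ if $c<a$. By the third condition $\leq$ is transitive, so it is a partial order.

These are the main examples. The sets that are not listed are empty.
\begin{enumerate}
\item \textit{Half space.} There are two colors $\op<\cl$. Here $V_\cl=V$, the subspace $V_\op$ is a hyperplane, and $L(\cl,\op)$ is one of the open half spaces that it bounds.
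\item \textit{Subspace.} There are two colors, with $V_\cl=\R^n$, $V_\op=\R^m$ and $L(\cl,\op)=\R^n\setminus\R^m$.
\item \textit{Arrangement.} The $V_c$ form a finite set of subspaces that contains $V$ and is closed under intersection. The set $L(a,c)$ consists of the points $x$ for which $V_a$ is the smallest member containing $V_c$ and $x$.
\item \textit{Fan.} The colors are the cones of a finite polyhedral fan, which may have a common lineality space. The subspace $V_c$ is the span of $c$, and $L(a,c)=\operatorname{relint}(a)+V_c$ when $c$ is a face of $a$.
\end{enumerate}

A homothety $e$ is \textit{$(a,c)$-admissible} on an open set $W$ if
$$e^{-1}(L(b,c))\cap W=L(b,a)\cap W\quad\text{for all }b.$$
If this holds for $W=D$ we call $e(D)$ an \textit{admissible disc of color $a$} for $K_c$. Its center then lies in $L(a,c)$. Conversely all small enough discs centered in $L(a,c)$ are admissible. The bound on the radius is locally uniform, because $K_a$ is invariant under translation by $V_a$.

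\subsection{Blow-ups and the exit category}

Choose an auxiliary inner product on $V$, and let $\Theta_c$ be the unit sphere of $V_c^\perp$.

\begin{defin}
The \textit{exit category} $\E$ has the colors as objects. A morphism $c\to a$ is a word $\theta_1\cdots\theta_p$, with $p\geq0$, where
$$\theta_i\in L(b_i,b_{i-1})\cap\Theta_{b_{i-1}},\qquad c=b_0<\dots<b_p=a.$$
Composition is concatenation. The \textit{blow-up} of $K_c$ is the functor on $\E$ given by
$$\hK_c(a)=\coprod_bL(b,c)\times\E(b,a),\qquad (x,u)w=(x,uw),$$
with the projection $\pi(x,u)=x$ to $K_c$.
\end{defin}

A homothety $e$ that is $(a,c)$-admissible on $W$ lifts by $(x,u)\mapsto(e(x),u)$ to a natural bijection from the part of $\hK_a$ over $W$ to the part of $\hK_c$ over $e(W)$. We have $\hK_c(c)=V_c$. For $c<a$ there is a bijection
\begin{align*}
\Phi:V_c\times[0,\infty)\times\E(c,a)&\to\hK_c(a)\\
(v,t,\theta u)&\mapsto\begin{cases}(v+t\theta,u),&t>0\\(v,\theta u),&t=0,\end{cases}
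\end{align*}
where $\theta$ is the first letter of the word $\theta u$.

\begin{prop}\label{Blow}
The sets $\E(c,a)$ and $\hK_c(a)$ have structures of smooth manifolds with corners such that:
\begin{enumerate}[i)]
\item $\Phi$ is a diffeomorphism, $\pi$ is smooth and proper, and the interior of $\hK_c(a)$ is $L(a,c)$. For $c<a$ the manifold $\E(c,a)$ is compact of dimension $d_a-d_c-1$, and its interior consists of the words with one letter;
\item the lifts of admissible homotheties are diffeomorphisms, and they depend smoothly on the homothety;
\item $\E$ is a topological category and each $\hK_c$ is a continuous functor.
\end{enumerate}
\end{prop}

\begin{pf}
We use descending induction on $d_c$, and arrange also the following.
\begin{itemize}
\item[$(\ast)$] For $x\in L(b,c)$, translation by $x$ lifts to a diffeomorphism from the part of $\hK_b(a)$ over a neighborhood of $0$ to the part of $\hK_c(a)$ over a neighborhood of $x$.
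\end{itemize}
Call this the chart centered at $x$. In the coordinates $\Phi$ the group $H_c$ acts by $(v,t,u)\mapsto(x+rv,rt,u)$, which is smooth in all variables. Suppose $e$ is admissible near a point $y$ of color $b$. In the charts centered at $y$ and $e(y)$ it becomes an element of $H_b$, and so do the admissible homotheties close to $e$. Hence ii) follows from i) and $(\ast)$.

Assume that the colors above $c$ have been treated, and let $a>c$. Let $P$ be the part of $\hK_c(a)$ over $K_c\setminus V_c$. We give $P$ the charts $(\ast)$ with $b>c$. They are compatible by ii) for the colors above $c$. So $P$ is a manifold with corners with interior $L(a,c)$, the map $\pi:P\to K_c\setminus V_c$ is smooth and proper, and $H_c$ acts smoothly on $P$.

Write the points of $K_c\setminus V_c$ as $v+t\theta$ with $v\in V_c$, $t>0$ and $\theta\in\Theta_c$. The map $(v,t):P\to V_c\times(0,\infty)$ is equivariant, and $H_c$ acts simply transitively on its target. It is therefore a submersion on every face of $P$, its fiber over $(0,1)$ is a manifold with corners, and $P$ is the product of $V_c\times(0,\infty)$ with this fiber. As a set the fiber is $\E(c,a)$, and it is compact because $K_c\cap\Theta_c$ is. We give $\E(c,a)$ this structure and transport the product structure along $\Phi$. The result extends the structure of $P$, and it satisfies i) and $(\ast)$.

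For $b>c$ the maps $\hK_c(b)\times\E(b,a)\to\hK_c(a)$ are continuous over $K_c\setminus V_c$, as one sees in the charts. They restrict to the compositions $\E(c,b)\times\E(b,a)\to\E(c,a)$. In the coordinates $\Phi$ they are the products of these compositions with an identity map, so they are continuous everywhere. For $b=c$ the map is $(v,u)\mapsto\Phi(v,0,u)$. This proves iii).
\end{pf}

We will need one more elementary fact. Let $W\subset W'$ be convex open neighborhoods of a point of $V_c$, which we take as origin, and let $\rho\geq\rho'$ be their gauge functions. The \textit{radial isotopy}
$$x\mapsto\frac{x}{1+t(\rho(x)-\rho'(x))},\qquad0\leq t\leq1,$$
goes through open embeddings from the identity of $W'$ to a homeomorphism $W'\to W$. It preserves the strata of $K_c$, and it lifts to $\hK_c$ because dilations act continuously there.

\subsection{Relative spaces and relative loop spaces}

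\begin{defin}
A \textit{relative space} is a continuous functor $Y$ from $\E$ to pointed spaces. It is \textit{connective} if every $Y_c$ is $(d_c-1)$-connected.
\end{defin}

For a half space a relative space is a pointed map $Y_\op\to Y_\cl$. For $\R^m\subset\R^n$ it is a pointed map from $Y_\op$ to the space of unbased maps $S^{n-m-1}\to Y_\cl$. Inverting the equivalences gives the $\infty$-category $\mathcal R$ of functors from $\E$ to pointed spaces \cite[4.2.4.4]{Lu09}. It is presentable, and its limits and colimits are computed componentwise.

\begin{defin}
For $W\subset V$ open, $Y_c[W]$ is the space of pointed natural maps $\pi^{-1}(W)^+\to Y$, where $\pi^{-1}(W)\subset\hK_c$. Its points are called \textit{fields} on $W$. The \textit{relative loop spaces} of $Y$ are $\Omega_cY=Y_c[D]$, and $\Omega Y$ is the family of all of them.
\end{defin}

Fields extend by the base point to larger open sets. Let $M_cY$ be the space of natural maps to $Y$ from the subfunctor of $\E(c,-)$ formed by the nonempty words. It is pointed by the trivial map, and the functor structure of $Y$ gives a pointed map $Y_c\to M_cY$.

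\begin{prop}\label{Loops}
Let $Y$ be a relative space.
\begin{enumerate}[i)]
\item There is a natural homeomorphism $\Omega_cY\cong\Omega^{d_c}\hofib(Y_c\to M_cY)$.
\item $M_cY$ is obtained from a point, naturally in $Y$, by finitely many pullbacks of fibrations $Y_a^{I^j}\to Y_a^{\partial I^j}$ with $a>c$ and $j\leq d_a-d_c-1$.
\item If $k\geq-1$ and $Y_a$ is $(d_a+k)$-connected for all $a>c$, then $M_cY$ is $(d_c+k+1)$-connected.
\end{enumerate}
In particular $\Omega_c$ preserves equivalences, homotopy limits and filtered homotopy colimits.
\end{prop}

\begin{pf}
The radial isotopy gives $Y_c[D]\cong Y_c[V]$, and $\Phi$ identifies $Y_c[V]$ with the space in i).

List the colors above $c$ as $a_1,a_2,\dots$ in order of nondecreasing dimension. Let $Q_i\subset\E(c,-)$ consist of the nonempty words whose first letter ends at one of $a_1,\dots,a_i$. By \ref{Blow}.i) the functor $Q_i$ is obtained from $Q_{i-1}$ by attaching $\E(c,a_i)\times\E(a_i,-)$ along $\partial\E(c,a_i)\times\E(a_i,-)$. This is clear for the underlying sets, and the topologies agree since all the spaces are compact Hausdorff. Triangulating the pairs $(\E(c,a_i),\partial\E(c,a_i))$ and mapping into $Y$ gives ii).

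Under the hypothesis of iii) the fibrations in ii) have connected bases, and their fibers $\Omega^jY_a$ are $(d_c+k+1)$-connected.
\end{pf}

\begin{cor}\label{Cons}
A map $f$ of connective relative spaces is an equivalence if $\Omega f$ is one. For $Y$ connective and $k\geq0$, all the $\Omega_cY$ are $k$-connected if and only if every $Y_c$ is $(d_c+k)$-connected.
\end{cor}

\begin{pf}
For connective $Y$ the space $M_cY$ is $d_c$-connected, so the homotopy fiber of $Y_c\to M_cY$ is $(d_c-1)$-connected. Therefore $f$ induces equivalences on these homotopy fibers. By descending induction on $d_c$ it induces an equivalence on the connected bases $M_c$, and so $f_c$ is an equivalence. The second claim follows from \ref{Loops}.i) and iii) by the same induction.
\end{pf}

Let $S_a$ be the relative space $\pi^{-1}(D)^+$ formed in $\hK_a$, and put $S^{V_a}=(D\cap V_a)^+$. The functor $\Omega$, with values in families of \textit{unpointed} spaces, has the left adjoint
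$$\Sigma X=\bigvee_aX_{a+}\wedge S_a.$$
Let $\overline\Sigma X$ be the relative space with components $X_{a+}\wedge S^{V_a}$ on which every nonempty word acts by the trivial map.

\begin{lema}\label{Split}
Collapsing $S_a(b)$ for all $b\neq a$ gives an equivalence $\Sigma X\to\overline\Sigma X$. In particular $\Sigma X$ is connective and $\Sigma$ preserves equivalences. Moreover
$$(\overline\Sigma X)_c[W]=\prod_a\Map_\ast\bigl((W\cap L(a,c))^+,\,X_{a+}\wedge S^{V_a}\bigr).$$
\end{lema}

\begin{pf}
The space $S_a(b)$ is a point unless $b\geq a$. For $b>a$ it is homeomorphic to $S^{V_a}\wedge[0,\infty]\wedge\E(a,b)_+$, with $[0,\infty]$ based at $\infty$, and so it is contractible. A field with values in $\overline\Sigma X$ is natural exactly when each component is trivial on the boundary of $\hK_c(a)$. This gives the product formula.
\end{pf}

\section{Operads, monads and group completion}

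In 3.1 we define the operad of a linear stratification and its action on relative loop spaces. In 3.2 the delooping functor is constructed and expressed as a bar construction. Group completion is defined in 3.3, where we also give a convenient model for classifying spaces.

\subsection{Swiss-cheese operads}

\begin{defin}
The \textit{Swiss-cheese operad} $\OO$ of a linear stratification is the colored operad in which $\OO(a_1,\dots,a_k;c)$, for $k\geq0$, is the space of $k$-tuples of disjoint little discs in $D$ that are admissible for $K_c$ and have colors $a_1,\dots,a_k$. The operad structure is composition of homotheties.
\end{defin}

For $W\subset V$ open and $X$ a family of spaces, let $F_c(W;X)$ be the space of finite sets of disjoint discs in $W$, admissible for $K_c$, in which each disc of color $a$ has a label in $X_a$. The monad of $\OO$ on families of unpointed spaces is $(OX)_c=F_c(D;X)$. Composition of discs gives maps $F_c(W;OX)\to F_c(W;X)$, which make $F_c(W;-)$ an $O$-functor in the sense of \cite[9]{Ma72}.

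We write $\Conf(M;Z)$ for the space of finite subsets of $M$ labeled in $Z$. No labels are ever discarded, so all these spaces are disjoint unions over the number of discs or points.

\begin{lema}\label{Cent}
Passing to centers is a homotopy equivalence
$$F_c(W;X)\to\prod_a\Conf(W\cap L(a,c);X_a).$$
\end{lema}

\begin{pf}
The strata are disjoint, so the target is the space of labeled configurations of centers. For given centers the allowed tuples of radii form a convex set. This set contains all small tuples, with a locally uniform bound. A partition of unity on the space of unlabeled configurations gives a section, and linear interpolation of the radii gives the homotopy.
\end{pf}

The same argument applies to every space of disc configurations below. The lemma also shows that $O$ preserves equivalences.

\begin{prop}
For every relative space $Y$ the family $\Omega Y$ is naturally an $\OO$-space.
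\end{prop}

\begin{pf}
An operation $(e_1,\dots,e_k)$ sends fields $\gamma_i\in\Omega_{a_i}Y$ to the field that equals $\gamma_ie_i^{-1}$ over $e_i(D)$ and is trivial elsewhere. This is continuous by \ref{Blow}.ii), and it respects composition and permutations.
\end{pf}

The unit $X\to\Omega\Sigma X$ therefore extends to a map of $\OO$-spaces
$$\alpha:OX\to\Omega\Sigma X,$$
the \textit{approximation map}. It is a map of monads, and its adjoint makes $\Sigma$ an $O$-functor.

\subsection{Bar construction}

Call a colored topological operad \textit{$\mathbb S$-free} if the symmetric groups act freely and properly discontinuously on its spaces of operations. The operad $\OO$ has this property, and so does any operad that maps to an $\mathbb S$-free one. The next result combines the rectification and comparison theorems of \cite[4]{BM07} and \cite[7, 8]{PS18} with \cite[3.2.2, 3.2.3]{Lu17}.

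\begin{prop}\label{Alg}
The $\infty$-category obtained from the algebras over an $\mathbb S$-free operad by inverting the equivalences is presentable. Its forgetful functor to families of spaces is conservative and preserves limits and sifted colimits. An equivalence of $\mathbb S$-free operads induces an equivalence of these $\infty$-categories.
\end{prop}

Let $\mathcal A$ be this $\infty$-category for $\OO$. By \ref{Loops} the functor $\Omega:\mathcal R\to\mathcal A$ preserves limits and filtered colimits. Hence it has a left adjoint $\BB$, the \textit{delooping functor}. We write $\eta$ for the unit.

The functors $O$, $\Sigma$ and their right adjoints preserve equivalences, so both adjunctions pass to $\infty$-categories. Composing adjoints gives $\BB OX\simeq\Sigma X$, and under this equivalence $\eta_{OX}$ is $\alpha$.

For an $\OO$-space $A$ consider the simplicial bar constructions
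$$A_\bullet=O^{\bullet+1}A,\qquad Y_\bullet=\Sigma O^\bullet A,$$
and the simplicial map $\alpha:A_\bullet\to\Omega Y_\bullet$. The augmentation $A_\bullet\to A$ splits on underlying spaces, so $|A_\bullet|\simeq A$ in $\mathcal A$. Therefore
$$\BB A\simeq|Y_\bullet|=B(\Sigma,O,A),$$
and $\eta_A$ is the composite
\begin{equation}\label{Unit}
A\simeq|A_\bullet|\xrightarrow{\ |\alpha|\ }|\Omega Y_\bullet|\longrightarrow\Omega|Y_\bullet|.
\end{equation}

\subsection{Group completion}

Let $\mathcal C^1$ be the operad of little intervals in $(-1,1)$. A $\mathcal C^1$-space $P$ is naturally equivalent to a topological monoid, and $BP$ denotes the classifying space of that monoid. The functor $B$ commutes with finite products and with realization. We call $P$ \textit{grouplike} if $\pi_0P$ is a group.

\begin{defin}
A map $P\to Q$ of $\mathcal C^1$-spaces is a \textit{group completion} if $Q$ is grouplike and $BP\to BQ$ is an equivalence.
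\end{defin}

By \ref{Mon}.i), a group completion of a grouplike $\mathcal C^1$-space is an equivalence.

Suppose $d_c\geq1$. Choose a unit vector $v\in V_c$ and a linear form $\lambda$ of norm $1$ with $\lambda(v)=1$. Let $D_{s,t}$ be the little disc with center $\frac{s+t}2v$ and radius $\frac{t-s}2$. It lies in the slab $\lambda^{-1}(s,t)$. The assignment $(s,t)\mapsto D_{s,t}$ maps $\mathcal C^1$ to the operations of $\OO$ that have only the color $c$. So $A_c$ is a $\mathcal C^1$-space for every $\OO$-space $A$.

\begin{defin}
An $\OO$-space $A$ is \textit{grouplike} if $A_c$ is grouplike whenever $d_c\geq1$.
\end{defin}

Every operation in $\OO(c,c;c)$ is homotopic to the chosen product or to its opposite, so the condition does not depend on $v$.

The $\OO$-spaces $\Omega Y$ are grouplike. Indeed $Y_c[D]\to Y_c[V]$ is an equivalence by the radial isotopy. Translation along $v$ exhibits $Y_c[V]$ as a loop space, in which the union of a field on $\lambda<0$ and a field on $\lambda>0$ represents their loop product.

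For a $\mathcal C^1$-space $P$ define a topological category without identities $\mathcal JP$ as follows. Its objects form the discrete set $(-1,1)$. The morphisms $s\to t$ form a copy of $P$ if $s<t$, and there are no others. Composition is the operation given by the intervals $(s,t)$ and $(t,u)$ inside $(s,u)$. Let $B\mathcal JP$ be the realization of its semisimplicial nerve. This is a form of Segal's unraveling construction \cite{Se68}.

\begin{lema}\label{Unrav}
If a functor from $\mathcal JP$ to a topological monoid $\Gamma$ is an equivalence on the morphisms $s\to t$ for all $s<t$, then $B\mathcal JP\to B\Gamma$ is an equivalence. In particular $B\mathcal JP\simeq BP$ naturally.
\end{lema}

\begin{pf}
Under the hypothesis $B\mathcal JP$ is the homotopy colimit of the nerve of $\Gamma$, pulled back to the poset of chains $t_0<\dots<t_p$. By cofinality it suffices to show that, for each $q$, the chains equipped with a monotone map to $\{0<\dots<q\}$ form a contractible poset. This is the poset of faces of a nonempty simplicial complex with vertices $(t,i)$. Every finite subcomplex lies in a cone with vertex $(t,q)$ for $t$ close to $1$, so the complex is contractible. For the last claim replace $P$ by an equivalent monoid and use the tautological functor.
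\end{pf}

\section{Relative recognition principle}

The approximation theorem is proved in 4.1, and in 4.2 we check that $\Omega$ commutes with realization. These two results give the recognition principle in 4.3. It is applied in 4.4 to half spaces, subspaces and fans, and in 4.5 it is extended to discs that cross the strata.

\subsection{Approximation theorem}

We begin with a single stratum. Fix a color $a$ with $d=d_a\geq1$ and a space $Z$, and put $T=Z_+\wedge S^{V_a}$. For $W$ open in $V_a$, let $C(W)$ be the space of finite sets of disjoint little discs of $V_a$ contained in $W$ and labeled in $Z$, and let $G(W)=\Map_\ast(W^+,T)$. The \textit{scanning map}
$$\sigma:C(W)\to G(W)$$
sends a configuration to the map that has the value $[z,y]$ at the point $e(y)$ of a disc $e$ with label $z$, and is trivial outside the discs. It commutes with inclusions, homotheties and disjoint unions. For $W=D\cap V_a$ it is May's approximation map for $Z_+$, up to the shape of the discs, which does not affect its homotopy type.

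\begin{teor}[{\cite{Se73}, \cite[III.3.3]{CLM76}}]\label{Cohen}
If $d\geq2$ and $W=D\cap V_a$, then $\sigma$ induces an isomorphism $H_\ast(C(W))[\pi_0^{-1}]\to H_\ast(G(W))$.
\end{teor}

Let $\phi_t$ be a one parameter group of homotheties of $V_a$. Let $N\subset V_a$ be a topological $(d-1)$-manifold such that $(t,x)\mapsto\phi_t(x)$ is an open embedding $\R\times N\to V_a$. For $U\subset N$ open, write $U_\ell$ for the image of $(0,\ell)\times U$. The pairs $(\ell,z)$ with $\ell\geq0$ and $z\in C(U_\ell)$ form a monoid $C^\phi(U)$ under
\begin{equation}\label{Moore}
(\ell,z)(\ell',z')=(\ell+\ell',\,z\cup\phi_\ell z').
\end{equation}
The same construction applied to $G$ gives the monoid $G^\phi(U)$ of Moore loops of $\Map_\ast(U^+,T)$. The inclusions of $C(U_1)$ and $G(U_1)$ at $\ell=1$ are equivalences.

The next lemma is a version of the theorems of Segal and McDuff \cite{Se73,MD75}. We prove it because we need this particular map of monoids.

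\begin{lema}\label{Scan}
The map $\sigma:C^\phi(N)\to G^\phi(N)$ is a group completion.
\end{lema}

\begin{pf}
Suppose first that $N\cong\R^{d-1}$.

If $d=1$, the choice of a little interval in $N_1$ gives an equivalence of monoids $\coprod_kZ^k\to C^\phi(N)$. The classifying space of this free monoid is $Z_+\wedge S^1$. Its map to $BG^\phi(N)\simeq T$ is the smash product of $Z_+$ with a map of circles of degree $\pm1$, and so is an equivalence.

If $d\geq2$, choose a little disc $D_0\subset N_1$. An open embedding of $\R^d$ in itself is isotopic to a homeomorphism \cite{Ki64}. Hence $C(D_0)\to C^\phi(N)$ and $G(D_0)\to G^\phi(N)$ are equivalences. The product (\ref{Moore}) of two elements coming from $D_0$ inserts them in the discs $D_0$ and $\phi_1D_0$ of $N_2$. The space of ordered pairs of disjoint little discs in $N_2$ is path connected. So this product is homotopic to the little discs product, and it is homotopy commutative. By \ref{Cohen} and \ref{Mon}.iii), $\Omega B\sigma$ is a homology isomorphism of loop spaces, and therefore an equivalence.

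For $U\in\operatorname{Disj}(N)$ the monoids $C^\phi(U)$ and $G^\phi(U)$ are equivalent to the products of the monoids of the components of $U$. So the lemma holds for such $U$. For general $N$ it remains to see that the horizontal maps of
$$\begin{array}{ccc}
\hocolim_UBC^\phi(U)&\longrightarrow&BC^\phi(N)\\
\downarrow&&\downarrow\\
\hocolim_UBG^\phi(U)&\longrightarrow&BG^\phi(N)
\end{array}$$
are equivalences, where $U$ runs over $\operatorname{Disj}(N)$.

In the top row replace the discs by their centers. Then for each $p$ the spaces $C^\phi(U)^p$ become open subsets of $C^\phi(N)^p$. The sets $U$ that contain a given finite subset of $N$ form a nonempty codirected poset. So \ref{SvK} applies in each simplicial degree.

In the bottom row $\Map_\ast(U^+,T)$ is a finite power of $\Omega^{d-1}T$, which is connected. By \ref{NAPD} the homotopy colimit of these spaces is $\Map_\ast(N^+,T)$, which is therefore connected too. Now apply \ref{Mon}.ii).
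\end{pf}

When $d_c=0$ the space $A_c$ has no product, and we use annuli. Put $\phi_t(x)=2^{-t}x$ and $W_\ell=\{x\mid2^{-\ell}<\|x\|<1\}$. Formula (\ref{Moore}) defines monoids
$$R(X)=\{(\ell,z)\mid z\in F_c(W_\ell;X)\},\qquad\Gamma(Y)=\{(\ell,\gamma)\mid\gamma\in Y_c[W_\ell]\}.$$
They act on $(OX)_c$ and on $\Omega_cY$ by $(\ell,z)w=z\cup\phi_\ell w$. Rescaling identifies $\pi^{-1}(\partial D)$ with the nonempty words of $\E(c,-)$, so $\Gamma(Y)$ is the monoid of Moore loops of $M_cY$. The formula for $\alpha$ also defines a map of monoids $R(X)\to\Gamma(\Sigma X)$, over which $\alpha_c$ is equivariant. All these products, actions and maps respect the $O$-functor structures.

\begin{teor}[Approximation theorem]\label{Approx}
Let $X$ be any family of spaces.
\begin{enumerate}[i)]
\item If $d_c\geq1$, then $\alpha_c:(OX)_c\to\Omega_c\Sigma X$ is a group completion.
\item If $d_c=0$, then $\alpha$ induces equivalences
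$$BR(X)\to B\Gamma(\Sigma X),\qquad B(\ast,R(X),(OX)_c)\to B(\ast,\Gamma(\Sigma X),\Omega_c\Sigma X).$$
\end{enumerate}
\end{teor}

\begin{pf}
Write $C_a$ and $G_a$ for the functors $C$ and $G$ of the color $a$ with labels $X_a$, and put $L_a=L(a,c)$.

i) Compose $\alpha_c$ with the equivalence $\Omega_c\Sigma X\to\Omega_c\overline\Sigma X$. By \ref{Split} the composite is
\begin{equation}\label{Prod}
(OX)_c\longrightarrow\prod_{a\geq c}C_a(D\cap L_a)\xrightarrow{\ \prod\sigma\ }\prod_{a\geq c}G_a(D\cap L_a),
\end{equation}
where the first map intersects each disc of color $a$ with $V_a$. Both are maps of $\mathcal C^1$-spaces, and the first is an equivalence by \ref{Cent}. So it suffices to treat one factor.

Let $\phi_t$ be translation by $tv$, and let $N=L_a\cap\ker\lambda$. The morphisms $s\to t$ of $\mathcal JC_a(D\cap L_a)$ can be identified with $C_a(D_{s,t}\cap L_a)$, and composition then becomes union. Hence $z\mapsto(t-s,\phi_{-s}z)$ is a functor to $C_a^\phi(N)$. The same formula gives a functor $\mathcal JG_a(D\cap L_a)\to G_a^\phi(N)$, and the two functors commute with $\sigma$. They are equivalences on morphism spaces, by the radial isotopy for $D_{s,t}\subset\lambda^{-1}(s,t)$. Lemmas \ref{Unrav} and \ref{Scan} now show that the factor $\sigma$ is an equivalence on classifying spaces. We saw in 3.3 that $\Omega_c\Sigma X$ is grouplike.

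ii) Let $\phi_t(x)=2^{-t}x$ and $N_a=L_a\cap\partial D$. The splitting (\ref{Prod}), applied to annuli, identifies $R(X)\to\Gamma(\Sigma X)$ with $\prod_{a>c}C_a^\phi(N_a)\to\prod_{a>c}G_a^\phi(N_a)$, up to equivalences of monoids. So the first map is an equivalence by \ref{Scan}.

No color lies below $c$, so $(\Sigma X)_c=X_{c+}$. Evaluation at the origin is invariant under the actions, and it gives maps
$$B(\ast,R(X),(OX)_c)\longrightarrow B(\ast,\Gamma(\Sigma X),\Omega_c\Sigma X)\longrightarrow X_{c+}.$$
Evaluation $\Omega_c\Sigma X\to X_{c+}$ is a fibration whose fibers are spaces of paths in $M_c\Sigma X$. This space is connected by \ref{Loops}.iii). So each fiber is equivalent to $\Gamma(\Sigma X)$ as a $\Gamma(\Sigma X)$-space, and its bar construction is contractible. Hence the map on the right is an equivalence.

Define $R(X)\times X_{c+}\to(OX)_c$ by adding to $(\ell,z)$ the central disc of radius $2^{-\ell}$ with the given label, or by adding nothing if the label is the extra point. This map is $R(X)$-equivariant, and it is an equivalence by \ref{Cent}. Hence the composite to $X_{c+}$ is an equivalence, and so is the map on the left.
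\end{pf}

\subsection{Compatibility of realization and $\Omega$}

\begin{prop}\label{Real}
If $Y_\bullet$ is a simplicial relative space that is connective in every degree, then $|Y_\bullet|$ is connective and $|\Omega Y_\bullet|\to\Omega|Y_\bullet|$ is an equivalence.
\end{prop}

\begin{pf}
Realization preserves connectivity. Let $Z_\bullet$ be a simplicial pointed space that is $(d-1)$-connected in every degree. For $j\leq d$ the spaces $Z_q^{\partial I^j}$ are connected. Induction on the dimension and on the number of cells, using \ref{Pull}, gives $|Z_\bullet^Q|\simeq|Z_\bullet|^Q$ for every finite complex $Q$ of dimension at most $d$.

Applying \ref{Pull} to the pullbacks of \ref{Loops}.ii) now gives $|M_cY_\bullet|\simeq M_c|Y_\bullet|$. The spaces $M_cY_q$ are connected, so realization commutes with the homotopy fiber in \ref{Loops}.i). These fibers are $(d_c-1)$-connected, so $d_c$ further applications of \ref{Pull} finish the proof.
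\end{pf}

\subsection{Stratified relative recognition principle}

We can now prove the main result.

\begin{teor}\label{Main}
Let $\OO$ be the Swiss-cheese operad of a linear stratification, $A$ an $\OO$-space and $Y$ a relative space.
\begin{enumerate}[i)]
\item $\BB A$ is connective and $\Omega Y$ is grouplike.
\item $\eta:A_c\to\Omega_c\BB A$ is a group completion whenever $d_c\geq1$.
\item $\eta:A\to\Omega\BB A$ is an equivalence if and only if $A$ is grouplike.
\item The counit $\BB\Omega Y\to Y$ is an equivalence if and only if $Y$ is connective.
\item $\BB$ and $\Omega$ restrict to inverse equivalences between the $\infty$-categories of grouplike $\OO$-spaces and of connective relative spaces. For $k\geq0$ the $\OO$-spaces with $k$-connected components correspond to the relative spaces with every $Y_c$ $(d_c+k)$-connected.
\item $\eta$ is initial among the maps in $\mathcal A$ from $A$ to grouplike $\OO$-spaces.
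\end{enumerate}
\end{teor}

\begin{pf}
We use $A_\bullet$ and $Y_\bullet$ from 3.2. Each $Y_q$ is connective by \ref{Split}. So by \ref{Real} the relative space $\BB A$ is connective and the last map of (\ref{Unit}) is an equivalence. Together with 3.3 this gives i). Classifying spaces commute with realization, so ii) follows from \ref{Approx}.i).

The condition in iii) is necessary by i). Suppose $A$ is grouplike. By ii) the map $\eta$ is an equivalence in the colors of positive dimension. Let $d_c=0$, and put
$$R=|R(O^\bullet A)|,\qquad\Gamma=|\Gamma(Y_\bullet)|.$$
These monoids act on $|A_\bullet|_c$ and $|\Omega_cY_\bullet|$. Realizing \ref{Approx}.ii) gives a commutative square
$$\begin{array}{ccc}
B(\ast,R,|A_\bullet|_c)&\xrightarrow{\ \sim\ }&B(\ast,\Gamma,|\Omega_cY_\bullet|)\\
\downarrow&&\downarrow\\
BR&\xrightarrow{\ \sim\ }&B\Gamma.
\end{array}$$
The monoid $\Gamma$ is grouplike. If $R$ is grouplike too, then by \ref{Mon}.i) the map of vertical homotopy fibers is $|\alpha|_c$, and $\eta_c$ is an equivalence.

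The monoid $\pi_0R$ is the coequalizer of two maps $\pi_0R(OA)\rightrightarrows\pi_0R(A)$. One composes discs, and the other applies the action $OA\to A$ to the labels. For $a>c$, $x\in L(a,c)$ and $p\in A_a$, let $[x,p]\in\pi_0R$ be the class of a single disc with label $p$ centered on the ray through $x$. It depends on $p$ only through its path component. These classes generate $\pi_0R$, because the discs of any configuration can be shrunk and moved along rays into disjoint annuli.

Inside such a single disc place two small discs of color $a$, centered on the same ray and separated by a sphere about the origin. Label them $p$ and $p'$. This is a point of $R(OA)$, and it gives the relation
$$[x,p][x,p']=[x,\mu(p,p')]$$
for an operation $\mu\in\OO(a,a;a)$. Placing no discs inside shows that $[x,1]=1$, where $1$ is the unit of $A_a$. Since $d_a\geq1$ the set $\pi_0A_a$ is a group, and $\mu$ induces its product or the opposite one. So every generator is invertible, and iii) is proved.

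The condition in iv) is necessary by i). If $Y$ is connective, the counit is a map of connective relative spaces. By iii) and the triangle identity it becomes an equivalence after applying $\Omega$. So it is an equivalence by \ref{Cons}. Item v) follows from iii), iv) and \ref{Cons}. Finally every grouplike $\OO$-space is equivalent to $\Omega Y$ with $Y$ connective, and
$$\Map(\Omega\BB A,\Omega Y)\simeq\Map(\BB A,Y)\simeq\Map(A,\Omega Y),$$
which is vi).
\end{pf}

For arbitrary $A$ and $d_c=0$, the square in the proof identifies $\Omega_c\BB A$ with the homotopy fiber of $B(\ast,R,|A_\bullet|_c)\to BR$.

\subsection{Half spaces, subspaces and fans}

As in \cite{Vi20}, $\mathcal{SC}^N$ is the two colored operad of disjoint rectilinear little $N$-cubes in which the open cubes rest on the face $\{0\}\times I^{N-1}$. Empty configurations are allowed in both colors.

\begin{cor}\label{SC}
Let $1\leq N<\infty$, and let $\mathcal D^N\to\mathcal{SC}^N$ be an equivalence of operads, for instance the identity or a cofibrant resolution. Then $\Omega^N_2$ is an equivalence from the $\infty$-category of pointed maps $Z\to Y$, with $Z$ $(N-2)$-connected and $Y$ $(N-1)$-connected, to the $\infty$-category of grouplike $\mathcal D^N$-spaces. If $N\geq2$, the unit $A\to\Omega_2^N\BB A$ is a group completion in both colors for every $\mathcal D^N$-space $A$.
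\end{cor}

For $N=1$ the word grouplike refers to the closed color only.

\begin{pf}
Take the half space $x_1\geq0$ in $\R^N$ with the maximum norm. Identify the closures of $D$ and of $D\cap K_\op$ affinely with $I^N$. Then $\OO$ becomes the suboperad of $\mathcal{SC}^N$ of cubes that come from homotheties. The inclusion is an equivalence, because passing to centers makes both operads equivalent to the same configuration spaces. The category $\E$ has a single nonidentity arrow, and $\Omega$ is $\Omega^N_2$ with its usual action restricted to $\OO$. Now apply \ref{Alg} and \ref{Main}.
\end{pf}

For $N=2$ the group completion in the open color is not in general a localization on homology. Any discrete monoid $M$ defines an $\mathcal{SC}^2$-space with open part $M$ and closed part a point. Its group completion has open part $\Omega BM$, and every connected homotopy type is some $BM$ \cite{MD79}.

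Next let $1\leq m<n$ and take $\R^m\subset\R^n$ with the Euclidean norm. Idrissi's operad $\mathsf{CD}_{mn}$ is the suboperad of $\OO$ in which, for the output color $\op$, the closures of the discs of color $\cl$ miss $\R^m$. The inclusion is an equivalence. For a pointed pair $Z\subset Y$ he considers the $\mathsf{CD}_{mn}$-space $(\Omega^{n,m}(Y,Z),\Omega^nY)$, where
$$\Omega^{n,m}(Y,Z)=\{\gamma:D^n\to Y\mid\gamma(D^m)\subset Z,\ \gamma(\partial D^n)=\ast\}$$
and $D^m\subset D^n$ are the closed unit discs.

Forgetting the colors maps $\mathsf{CD}_{mn}$ to the little $n$-discs operad. So each $\mathsf{CD}_{mn}$-space $A=(A_\op,A_\cl)$ determines a second one, $(A_\cl,A_\cl)$. An \textit{augmentation} of $A$ is a morphism $A\to(A_\cl,A_\cl)$ in the homotopy category that is an equivalence in the color $\cl$.

\begin{cor}\label{Idr}
Let $1\leq m<n$.
\begin{enumerate}[i)]
\item The $\infty$-category of grouplike $\mathsf{CD}_{mn}$-spaces is equivalent to that of pointed maps $p:Z\to Y^{S^{n-m-1}}$, with $Z$ $(m-1)$-connected and $Y$ $(n-1)$-connected. The map $p$ corresponds to $(\Omega^m\hofib p,\Omega^nY)$.
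\item A $\mathsf{CD}_{mn}$-space is equivalent to $(\Omega^{n,m}(Y,Z),\Omega^nY)$ for some pointed pair if and only if it is grouplike and admits an augmentation.
\item For every $k$ there is a $\mathsf{CD}_{mn}$-space with $k$-connected components that admits no augmentation.
\end{enumerate}
\end{cor}

\begin{pf}
Item i) is \ref{Main} together with \ref{Loops}.i).

For a pointed map $f:Z\to Y$ let $p_f$ send $z$ to the constant map at $f(z)$. The projection from the blow-up to $\R^n$ is proper and surjective, hence a quotient map. So if $f$ is an inclusion, then $\Omega(p_f)$ is $(\Omega^{n,m}(Y,Z),\Omega^nY)$. This algebra is grouplike, and its inclusion in $\Omega(p_{\rm id})=(\Omega^nY,\Omega^nY)$ is an augmentation. Both properties are invariant under equivalence.

Conversely let $A$ be grouplike and augmented. By i) we may assume that $A=\Omega(p)$, where $p:Z\to Y^{S^{n-m-1}}$ is connective and projectively cofibrant. The relative space $p_{\rm id}$ on $Y$ is connective too. By \ref{Main}.v) the augmentation comes from a morphism $p\to p_{\rm id}$. This morphism is represented by pointed maps $f:Z\to Y$ and $h:Y\to Y$ with $h(p(z)(\theta))=f(z)$ for all $z$ and $\theta$. The map $\Omega^nh$ is an equivalence and $Y$ is $(n-1)$-connected, so $h$ is an equivalence. Hence $({\rm id},h):p\to p_f$ is an equivalence. Replacing $f$ by the inclusion into its reduced mapping cylinder proves ii).

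For iii) take $A=(\ast,\Omega^nS^r)$ with $r$ large. An operation with one input of color $\cl$ and output $\op$ acts on $(A_\cl,A_\cl)$ by an equivalence. An augmentation commutes with this operation, so it would make an equivalence of $\Omega^nS^r$ factor through a point.
\end{pf}

\begin{cor}\label{Fans}
For a polyhedral fan, the $\infty$-category of grouplike $\OO$-spaces is equivalent to that of diagrams of pointed spaces on the poset of cones whose value on each cone of dimension $d$ is $(d-1)$-connected.
\end{cor}

\begin{pf}
For $c<a$ the interior of $\E(c,a)$ is the relative interior of a convex spherical polytope. So $\E(c,a)$ is contractible, and $\E$ is equivalent to the poset of cones.
\end{pf}

For the faces of $\R^p\times[0,\infty)^q$ and the maximum norm, $\OO$ is equivalent to the operad $\mathbb E_{p,q}$ of \cite{CS25}, by the argument used in \ref{SC}. Its grouplike algebras are therefore classified by connective $q$-dimensional cubes of pointed spaces.

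\subsection{Extended relative recognition principle}

Assume now that $K_c=V$ and $d_c\geq1$ for all $c$, and that exactly one color $g$ has dimension $n=\dim V$. This holds for every arrangement of nonzero subspaces.

\begin{defin}
The \textit{extended Swiss-cheese operad} $\OO^e\supset\OO$ is defined like $\OO$, except that the discs of color $g$ need not be admissible. An \textit{extended relative space} is a relative space $Y$ with a morphism $i:\underline{Y_g}\to Y$ such that $i_g$ is the identity. Here $\underline T$ denotes the constant relative space with value $T$.
\end{defin}

Extended relative spaces are the diagrams on a topological category $\E^e$ with $\E^e(c,g)=\E(c,g)$ and $\E^e(c,a)=\E(c,a)\sqcup\E(c,g)$ for $a\neq g$. For such a $Y$ the $\OO$-space $\Omega Y$ is an $\OO^e$-space: a loop $\gamma\in\Omega_gY=\Omega^nY_g$, placed in an arbitrary disc $e$, gives the field with components $i_a\gamma e^{-1}\pi$. The words grouplike and connective refer to the underlying $\OO$-space and the underlying relative space.

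The free extended relative space on $Y$ has the component $Y_g$ in the color $g$, and $Y_c\vee Y_g$ in each other color. Applying this construction to $\Sigma X$ gives the left adjoint $\Sigma^e$ of $\Omega$, and with it a map $\alpha^e:O^eX\to\Omega\Sigma^eX$.

Write $X=X'\sqcup X''$, where $X''$ is the part of color $g$, and put $T=X_{g+}\wedge S^V$. Then $\Sigma^eX''=\underline T$. Since $(\Sigma X')_g$ is contractible, we get an equivalence of relative spaces
\begin{equation}\label{Wedge}
\Sigma X'\vee\underline T\xrightarrow{\ \sim\ }\Sigma^eX.
\end{equation}
In particular $\Sigma^eX$ is connective and $\Sigma^e$ preserves equivalences. The free algebras decompose in the same way.

\begin{lema}\label{Coprod}
The maps $OX'\to O^eX\leftarrow O^eX''$ exhibit $O^eX$ as a coproduct in $\mathcal A$.
\end{lema}

\begin{pf}
Put $A=O^eX''$. Resolving $A$ as in 3.2, we see that the coproduct is the realization of $O(X'\sqcup O^\bullet A)$. Fix a color $c$. We must show that
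$$|O(X'\sqcup O^\bullet A)_c|\to(O^eX)_c$$
is an equivalence. On both sides call the discs with labels in $X'$ \textit{marked}.

Let $\mathcal P$ be the set of finite families of disjoint discs in $D$, admissible for $K_c$, some of which are marked. Put $U\leq U'$ if every unmarked disc of $U$ lies in an unmarked disc of $U'$, and inclusion gives a color preserving bijection between their marked discs.

Say that a configuration is \textit{carried} by $U$ if its unmarked discs lie in the unmarked discs of $U$, and inclusion gives a color preserving bijection from its marked discs to those of $U$. The configurations carried by $U$ form a simplicial subspace of the source, which maps to the corresponding subspace of the target.

Passing to centers is an equivalence on the whole spaces and on these subspaces, and it turns the subspaces into open subsets. The families that carry a given configuration of points form a nonempty codirected poset, since one can take small discs centered at the points. By \ref{SvK} the target, and the source in each degree, is the homotopy colimit over $\mathcal P$ of these subspaces.

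So it suffices to compare the subspaces for a fixed $U$. There the map is a product over the discs of $U$. A marked disc of color $a$ contributes the identity of $\OO(a;a)\times X'_a$. An unmarked disc of color $a$ contributes the equivalence $|O^{\bullet+1}A|_a\to A_a$.
\end{pf}

\begin{teor}\label{Ext}
All the statements of theorem \ref{Main} hold for $\OO^e$-spaces and extended relative spaces, with $\BB$ replaced by $A\mapsto B(\Sigma^e,O^e,A)$.
\end{teor}

\begin{pf}
We first show that $\alpha^e$ is a group completion in every color. Regard it as a map of $\OO$-spaces. By \ref{Main}.ii) it suffices to prove that its adjoint $\BB O^eX\to\Sigma^eX$ is an equivalence. The functor $\BB$ preserves coproducts, and $\BB OX'\simeq\Sigma X'$. By \ref{Coprod} and (\ref{Wedge}) we are left with the map $\BB A\to\underline T$, where $A=O^eX''$.

A field with values in $\underline T$ factors through the quotient map $\pi:\coprod_a\hK_c(a)\to V$. Hence $\Omega_c\underline T=\Omega^nT$. So in every color $A\to\Omega\underline T$ is the map $\alpha_g:(OX'')_g\to\Omega^nT$. This is a group completion by \ref{Approx}.i), which holds for every choice of the unit vector $v$. By \ref{Main}.ii) the map $\Omega\BB A\to\Omega\underline T$ is then an equivalence on classifying spaces. Both sides are grouplike, so it is an equivalence. Both $\BB A$ and $\underline T$ are connective, so $\BB A\simeq\underline T$ by \ref{Cons}.

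The operad $\OO^e$ is $\mathbb S$-free, so 3.2 applies to it, with $\Sigma^e$ in place of $\Sigma$. The statements \ref{Cons} and \ref{Real} concern only underlying relative spaces. With the approximation theorem just proved in place of \ref{Approx}.i), the proof of \ref{Main} applies without change. Its part on colors of dimension zero is not needed.
\end{pf}

For $\R^m\subset\R^n$ with the Euclidean norm, $\OO^e$ is the operad $\mathsf{ESC}_{m,n}$ of \cite{Wi17}, and the theorem takes the following form.

\begin{cor}\label{ESC}
For $1\leq m<n$ the $\infty$-category of grouplike $\mathsf{ESC}_{m,n}$-spaces is equivalent to that of pointed factorizations
$$Y\xrightarrow{\ i\ }Z\xrightarrow{\ p\ }Y^{S^{n-m-1}}$$
of the inclusion of the constant maps, with $Z$ $(m-1)$-connected and $Y$ $(n-1)$-connected. The factorization corresponds to $(\Omega^m\hofib p,\Omega^nY)$. For every $\mathsf{ESC}_{m,n}$-space the unit of the adjunction is a group completion in both colors.
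\end{cor}

\end{document}
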